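\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\bQp}{\breve{\mathbb Q}_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\bG}{\mathbf G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Adm}{\operatorname{Adm}(\mu)}
\newcommand{\Sht}{\operatorname{Sht}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\Gder}{G^{\mathrm{der}}}
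\newcommand{\Gsc}{G^{\mathrm{sc}}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Fibers over affine Deligne--Lusztig varieties]{The connected components of the fibers over affine Deligne--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a fiberwise form of the theorem of Gleason, Lim and Xu on connected components. For every reductive group over $\Qp$, every pair $(b,\mu)$ and every inclusion of parahoric subgroups, we compute the connected components of every fiber of the change-of-level map between affine Deligne--Lusztig varieties.

At infinite level, we show that $(b,\mu)$ is HN-irreducible if and only if a single open subgroup of $\Gder(\Qp)$ preserves all components of all fibers of the specialization map. This implies their theorem. At very special level we compute the stabilizers of these components, up to an index $2$ ambiguity for some ramified odd unitary factors. At Iwahori level their index cannot be bounded in terms of $G$.
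\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Affine Deligne--Lusztig varieties (ADLVs) are Rapoport's group-theoretic models for isogeny classes on Shimura varieties modulo $p$ \cite{Rap}. Their connected components were computed in many cases in \cite{Vie,CKV,Nie,HZ}. Gleason, Lim and Xu then treated all reductive groups over $\Qp$ and all parahoric levels: if $(b,\mu)$ is Hodge--Newton irreducible (HN-irreducible), the nonempty fibers of the Kottwitz map on the ADLV are connected \cite[Theorem 1.2]{GLX}. Their proof goes through the moduli space of $p$-adic shtukas at infinite level. When $G^{\mathrm{ad}}$ has no anisotropic factor, they show that $\Gsc(\Qp)$ preserves each of its geometric components \cite[Theorem 1.14]{GLX}.

So, as one climbs the tower over an ADLV, the only new components are those seen by the determinant. This is a global statement, and it does not say over which points the sheets of the tower are joined. In this article we study the tower one fiber at a time, in the generality of \cite{GLX}.

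The earlier fiberwise results that we know of concern minuscule $\mu$ and particular groups. G\"ortz and Yu \cite{GY} studied the fibers of the Siegel variety with Iwahori level over the one with hyperspecial level. Lau \cite{Lau}, building on the one-dimensional case due to Rosen--Zimmermann and Strauch \cite{Str}, computed the monodromy of the universal deformation of a bi-infinitesimal $p$-divisible group.

\subsection{Notations}
Let $k=\bar{\mathbb F}_p$, and let $\varphi$ denote Frobenius. Fix a reductive group $G$ over $\Qp$, a conjugacy class of cocharacters $\mu$, and $b\in G(\bQp)$ with class in $B(G,\mu)$. Let $\cI$ be an Iwahori model of $G$, and let $\cG$ be a parahoric model with $I=\cI(\Zp)\subseteq K=\cG(\Zp)$. Write $\breve I$ and $\breve K$ for the groups of $W(k)$-points. The ADLV of level $K$ is the perfect scheme $X^K=X^K_\mu(b)$ with
\[
X^K(k)=\{\gamma\breve K\mid \gamma^{-1}b\varphi(\gamma)\in\breve K\Adm\breve K\}.
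\]
We say that $g=\gamma^{-1}b\varphi(\gamma)$ \emph{represents} $x=\gamma\breve K$, the choice of $\gamma$ being understood.

Let $\bar G$ be the reductive quotient of $\cG_{\Fp}$, let $\breve K_1=\ker(\breve K\to\bar G(k))$, and let $\bar B\subseteq\bar G$ be the Borel subgroup given by $\cI$. Let $\mathbb S_K$ be the set of simple affine reflections in $\breve K$, and let $W_K$ be the group they generate. By \cite[Theorem 6.1]{HR} and \cite[Theorem 6.1]{He16}, each $x\in X^K(k)$ is represented by an element of $\breve K_1\dot w$ for a unique $w\in\Adm$ that is minimal in $W_Kw$. We call $w$ the \emph{EKOR type} of $x$.

Let $\Phi$ be the relative root system of $\bar G$ over $\Fp$. We identify its set $\Delta$ of simple roots with the set of $\varphi$-orbits in $\mathbb S_K$. A subset $J\subseteq\Delta$ defines a root subsystem $\Phi_J$, a Weyl group $W_J$ and a standard parabolic $\bar P_J$. For $J,Z\subseteq\Delta$ put
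\[
\Phi(J,Z)=\Phi_J\cup(\Phi^+\setminus\Phi_Z).
\]

Let $\Sht_K$ and $\Sht_\infty$ be the moduli spaces of shtukas for $(G,b,\mu)$, base changed to $\mathbb C_p$. For $x\in X^K(k)$, let $\cT_x\subseteq\Sht_K$ be its tubular neighborhood, or \emph{tube}, for the specialization map of \cite{Gle1,Gle2}. Let $\cT_{x,\infty}\subseteq\Sht_\infty$ be the preimage of $\cT_x$. Since $\cT_x$ is connected, we have
\[
\pi_0(\cT_{x,\infty})=\Gamma_x\backslash K,
\]
where $\Gamma_x$ is the stabilizer of a component. It is a closed subgroup of $K$, well defined up to conjugacy. The determinant map shows that $\Gamma_x\subseteq\Gder(\Qp)$.

It is convenient to use the dominant conjugates $\mu^*$ and $\nu^*$ of $-\mu$ and $-\nu_b$. Let $\mu^{*\diamond}$ be the Galois average of $\mu^*$ for the quasisplit inner form. Then $(b,\mu)$ is HN-irreducible if every simple coroot occurs in $\mu^{*\diamond}-\nu^*$.

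\subsection{Main Results}
For an EKOR type $w$, we define
\begin{align*}
J(w)&=\{o\in\Delta\mid sw\in\Adm\text{ for some }s\in o\},\\
Z(w)&=\{o\in\Delta\setminus J(w)\mid sw=ws\text{ for all }s\in o\}.
\end{align*}
Let $\bar H_w\subseteq\bar G(\Fp)$ be the subgroup generated by the root groups $\bar U_a(\Fp)$ with $a\in\Phi(J(w),Z(w))$. Our first theorem has no hypothesis on $G$, $b$ or $\mu$.

\begin{theorem}\label{thm:fibers}
Let $I\subseteq K'\subseteq K$ be parahoric subgroups, and let $\bar P'\subseteq\bar G$ be the parabolic attached to $K'$. Let $x\in X^K(k)$ have EKOR type $w$, and let $Y$ be the fiber of $X^{K'}\to X^K$ over $x$. Then there is a bijection
\[
\pi_0(Y)\cong\bar H_w\backslash\bar G(\Fp)/\bar P'(\Fp).
\]
In particular, for $K'=I$ the fiber is connected if and only if $J(w)=\Delta$.
\end{theorem}

Recall that $K$ is \emph{very special} if $\breve K$ is special. Such a $K$ exists exactly when $G$ is quasisplit.

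\begin{corollary}\label{cor:special}
If $K$ is very special, the following are equivalent.
\begin{enumerate}
\item The pair $(b,\mu)$ is HN-irreducible.
\item The fiber of $X^I\to X^K$ over some $k$-point is connected.
\item For each parahoric $K'\subseteq K$, the fibers of $X^{K'}\to X^K$ over all $k$-points are connected.
\end{enumerate}
\end{corollary}

\begin{example}
The corollary fails at other levels. Let $G$ be the unramified unitary group in three variables, let $\mu=(1,0,0)$, and let $\mathbb S_K=\{s_0\}$. The element $w=t^{(0,1,0)}$ is maximal in $\Adm$ and commutes with $s_0$. The class of $b=\dot w$ is basic, so $(b,\mu)$ is HN-irreducible. Yet the fiber of $X^I\to X^K$ over a point of type $w$ has $p+1$ components.
\end{example}

We need some more notation when $K$ is very special. The Iwahori $I$ then singles out a Borel subgroup $B\subseteq G$ over $\Qp$, which we use to define dominance. The relative roots of $G$ and of $\bar G$ agree up to positive scalars. Let $J_b\subseteq\Delta$ be the support of $\mu^{*\diamond}-\nu^*$. Let $Z_b$ be the set of simple roots orthogonal to both $J_b$ and $\mu^{*\diamond}$. Let $H\subseteq\Gsc$ be generated by the root groups $U_a$ with $a\in\Phi(J_b,Z_b)$, so that $H=\Gsc$ in the HN-irreducible case. Put
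\[
K_H=K\cap\operatorname{Im}H(\Qp),
\]
and let $K_H^+$ be the closed subgroup generated by the groups $U_a(\Qp)\cap K$ for these $a$.

\begin{theorem}\label{thm:infinite}\
\begin{enumerate}[label=\alph*)]
\item For arbitrary $G$ and $K$, the following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item The pair $(b,\mu)$ is HN-irreducible.
\item For some $x$, the group $\Gamma_x$ is open in $\Gder(\Qp)$.
\item There is an open subgroup of $\Gder(\Qp)$ that acts trivially on $\pi_0(\cT_{x,\infty})$ for all $x\in X^K(k)$.
\end{enumerate}
\item Let $K$ be very special and let $(b,\mu)$ be arbitrary. For every $x$ we have, up to conjugacy,
\[K_H^+\subseteq\Gamma_x\subseteq K_H.\]
The three groups are equal, unless $p$ is odd and $G^{\mathrm{ad}}$ has a ramified odd unitary factor for which the reductive quotient is orthogonal. In that case $K_H/K_H^+$ is an elementary abelian $2$-group.
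\item Let $G=\operatorname{Res}_{\mathbb Q_{p^2}/\Qp}\operatorname{GL}_2$ and $K=I$. For every $n$ there are an HN-irreducible pair $(b,\mu)$ and a point $x$ with $[I\cap\Gder(\Qp):\Gamma_x]\ge p^{2n}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part a) strengthens the theorem of \cite{GLX}. Every component of $\Sht_\infty$ meets some $\cT_{x,\infty}$. So by (3), the kernel of the action of $G(\Qp)$ on $\pi_0(\Sht_\infty)$ is a normal subgroup containing an open subgroup of $\Gder(\Qp)$. In the absence of anisotropic factors, it therefore contains the image of $\Gsc(\Qp)$. This is the statement from which \cite[Theorem 1.2]{GLX} is deduced in \cite[\S6]{GLX}.

Our proof of a) uses the generic Mumford--Tate groups of \cite{Chen,GLX}. The proofs of Theorem \ref{thm:fibers} and of b) do not, so for quasisplit groups they give a different route to the theorem of \cite{GLX}.
\end{remark}

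\begin{remark}
Every quasisplit group has a very special parahoric that avoids the exception in b). We do not locate $\Gamma_x$ between $K_H^+$ and $K_H$ in the exceptional case. Nor do we compute $\Gamma_x$ exactly for general $K$; by c), its depth then depends on the size of $\mu$. Finite extensions of $\Qp$ are covered by restriction of scalars. We do not treat equal characteristic.
\end{remark}

\subsection{Rough sketch of the argument}
Points of $\cT_x$ are given by matrices $A$ lifting $g$, and level structures are solutions of $h=A\varphi(h)$. Modulo $p^n$ this is the Lang torsor of an algebraic group in characteristic $p$. We restrict it to an open polydisc around $A$, and use three ingredients.

First, for each maximal element of $\Adm$ above $w$, we construct lifts close to the corresponding generic point of the local model. There the monodromy contains the unipotent radical of a parabolic. In \cite{Lau} the ordinary locus is used for the same purpose.

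Second, Frobenius has zero differential. This bounds the size of any vector fixed by the monodromy, and so restricts the parabolics that can contain the monodromy group.

Third, a convexity property of $\Adm$ turns these restrictions into conditions on $w$.

\subsection{Organization}
In \S\ref{sec:groups} we prove the convexity property and some lemmas on subgroups. In \S\ref{sec:geometry} we recall the description of tubes and construct the lifts. In \S\ref{sec:lang} we study Lang torsors on polydiscs. The main results are proved in \S\ref{sec:proofs}.

\section{Group-theoretic setup}\label{sec:groups}

\subsection{The admissible set}
Let $\mathbf a$ be the alcove of $\breve I$. Choose a maximal $\bQp$-split torus $S$, defined over $\Qp$ and containing a maximal split torus, whose apartment contains $\mathbf a$. Let $T$ be its centralizer, $W_0$ its Weyl group over $\bQp$, and $\mathbb V=X_*(S)\otimes\mathbb R$. We work in the extended apartment, where $t^\lambda$ acts as the translation by $-\lambda$.

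We label translations by their vectors, so the maximal elements of $\Adm$ are the $t_v$ for $v$ in one $W_0$-orbit in $\mathbb V$. For $w\in\Adm$ put
\[
\Lambda(w)=\{v\mid t_v\text{ is maximal in }\Adm\text{ and }w\le t_v\}.
\]
For a simple affine reflection $s$, let $\tilde\alpha_s$ be the corresponding affine root, positive on $\mathbf a$, and let $\alpha_s$ be its gradient. Then $sw>w$ if and only if $\tilde\alpha_s>0$ on $w\mathbf a$. In particular,
\[
st_v<t_v\iff\pr{\alpha_s}{v}<0,\qquad t_vs<t_v\iff\pr{\alpha_s}{v}>0 .
\]

Kottwitz and Rapoport \cite[\S11]{KR} showed that if $y\le t_u$ and $q\in\mathbf a$, then $y(q)-q$ lies in the convex hull of $W_0u$. We need the following refinement. The induction on coefficients in its proof is modeled on \cite{Hai}.

\begin{proposition}\label{prop:convex}
For $w\in\Adm$ and $q\in\mathbf a$, the vector $w(q)-q$ lies in the convex hull of $\Lambda(w)$.
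\end{proposition}

\begin{proof}
The central component of $w(q)-q$ is constant on $\Adm$, so we may assume that $G$ is adjoint. Let $f$ be a linear form on $\mathbb V$, and suppose that $w$ is not maximal. By descending induction on length, it suffices to find an admissible $w'>w$ with $f(w'(q)-q)\le f(w(q)-q)$.

Suppose first that $w=t_\lambda$. The admissible translations form a saturated set for the \'echelonnage root system, and $\lambda$ is not extremal in it. So there is a root $\beta$ with $m=\pr\beta\lambda\ge0$ such that $\lambda_1=\lambda+\beta^\vee$ and $\lambda_2=s_\beta\lambda_1$ lie in this set. Number the strips between consecutive $\beta$-walls so that $\mathbf a$ lies in strip $0$. The alcoves of $t_\lambda$, $t_{\lambda_1}$ and $t_{\lambda_2}$ lie in the strips $m$, $m+2$ and $-m-2$. Two successive reflections in $\beta$-walls separating the alcove from $\mathbf a$ take $t_{\lambda_i}$ to $t_\lambda$. Hence $t_{\lambda_i}>t_\lambda$. As $\lambda$ lies on the segment $[\lambda_1,\lambda_2]$, one of the $t_{\lambda_i}$ will do.

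Now suppose that $w$ is not a translation. Consider the affine Hecke algebra over $\mathbb Z[\delta]$ with $T_s^2=1+\delta T_s$. Choose a Weyl chamber on which $f(u)=\max f(W_0u)$. For a translation vector $u$ deep in this chamber, put
\[
\Theta_\lambda=T_{t_u}^{-1}T_{t_{u+\lambda}}=T_{t_{u+\lambda}}T_{t_u}^{-1}.
\]
By the first expression, $\Theta_\lambda$ is a product of elements $T_s^{\pm1}$ along a reduced word for $t_\lambda$. So if $T_y$ occurs in $\Theta_\lambda$, then $y\le t_\lambda$, and its coefficient has degree at most $\ell(t_\lambda)-\ell(y)$. By the second expression, $y=t_{u+\lambda}y'$ with $y'\le t_{-u}$. The result of \cite{KR} then gives $f(y(q)-q)\ge f(\lambda)$. It is therefore enough to show that $T_w$ occurs in
\[
z_\lambda=\sum_{\lambda'\in W_0\lambda}\Theta_{\lambda'}=\sum_y c_yT_y
\]
for some admissible $t_\lambda$.

The element $z_\lambda$ is central by Bernstein's theorem. The choice of chamber does not matter here, since changing it conjugates the family $(\Theta_\lambda)$ by an invertible element. Comparing coefficients in $T_sz_\lambda=z_\lambda T_s$ gives
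\begin{align*}
c_y&=c_{sys}&&\text{if }\ell(sys)=\ell(y),\\
c_y&=c_{sys}-\delta c_{sy}&&\text{if }\ell(sys)=\ell(y)+2 .
\end{align*}
Consider the moves $y\mapsto sys$ in the first case and $y\mapsto sy$ in the second.

Both moves preserve $\Adm$. Indeed, if $y\le t_v$ and $sy>y$, the lifting property shows that $\min(sy,sys)$ lies below $t_v$ or $t_{sv}$; the case $ys>y$ is symmetric. By Rostami's theorem \cite{Ros}, any non-translation can be brought by moves of the first kind to an element that admits a move of the second kind. So finitely many moves take $w$ to an admissible translation $t_\lambda$.

For this $\lambda$ we have $c_{t_\lambda}=1$. Going back along the moves, the two identities and the degree bound show that $c_y$ has degree exactly $\ell(t_\lambda)-\ell(y)$ at each step. Hence $c_w\ne0$.
\end{proof}

Call $v\in\mathbb V$ \emph{$K$-dominant} if $\pr{\alpha_s}v\ge0$ for all $s\in\mathbb S_K$. Let $v^\diamond$ be the average of $v$ under $\varphi$. For an EKOR type $w$, let $\theta(w)$ be the sum of the $v^\diamond$ over the $K$-dominant $v\in\Lambda(w)$.

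\begin{lemma}\label{lem:JZ}
Let $w$ be an EKOR type and let $s\in\mathbb S_K$.
\begin{enumerate}
\item If $v\in\Lambda(w)$ and $\pr{\alpha_s}v<0$, then $sv\in\Lambda(w)$.
\item We have $sw\in\Adm$ if and only if $\alpha_s$ takes a negative value on $\Lambda(w)$.
\item The root $\alpha_s$ vanishes on $\Lambda(w)$ if and only if $sw\notin\Adm$ and $sw=ws$. In that case $\tilde\alpha_s\circ w=\tilde\alpha_s$.
\item The vector $\theta(w)$ is nonzero on each connected component of $J(w)$. The set $Z(w)$ consists of the simple roots orthogonal to both $J(w)$ and $\theta(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $sw>w$. If $w\le t_v$ and $st_v<t_v$, the lifting property gives $sw\le t_v$ and $w\le st_v<t_{sv}$. This proves (1) and one direction of (2). Conversely, suppose that $sw$ is admissible. Then $\alpha_s$ is negative on $sw(q)-q$. By Proposition \ref{prop:convex} it is negative somewhere on $\Lambda(sw)\subseteq\Lambda(w)$.

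If $\alpha_s$ vanishes on $\Lambda(w)$, then $\tilde\alpha_s\circ w=\tilde\alpha_s$ by Proposition \ref{prop:convex}, so $sw=ws$. If $\alpha_s$ is positive at some $v\in\Lambda(w)$, then $ws\le t_v$. Together with (2), this proves (3).

By (1) and (2), each $v\in\Lambda(w)$ can be made $K$-dominant inside $\Lambda(w)$, using reflections from the orbits in $J(w)$. This gives the first claim of (4). It also shows that if an orbit is orthogonal to $J(w)$ and $\theta(w)$, its roots vanish on $\Lambda(w)$, so that it lies in $Z(w)$.

Conversely, let $o\in Z(w)$. Its roots vanish on $\Lambda(w)$, hence on $\theta(w)$. Each orbit in $J(w)$ contains an $s'$ such that $v$ and $s'v$ are distinct elements of $\Lambda(w)$ for some $v$. So the roots of $o$ vanish on $\alpha_{s'}^\vee$, and $o$ is orthogonal to that orbit.
\end{proof}

\subsection{Subgroups generated by root groups}

\begin{lemma}\label{lem:roots}
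Let $\theta$ be dominant for $\Phi$ and nonzero on each connected component of $J\subseteq\Delta$. Let $Z$ be the set of simple roots orthogonal to $J$ and $\theta$. Then every $a\in\Phi(J,Z)$ has a $W_J$-conjugate that is positive on $\theta$.
\end{lemma}

\begin{proof}
The $W_J$-average of $\theta$ has the form $\theta_J=\theta-\sum_{a\in J}c_aa^\vee$ with all $c_a>0$. So $\theta_J$ is dominant, and the simple roots that vanish on it are those in $J\cup Z$. This settles the case $a\notin\Phi_J$. If $a\in\Phi_J$, its $W_J$-conjugates sum to zero and span a component of $\Phi_J$. Hence one of them is positive on $\theta$.
\end{proof}

The lemma applies to $(\theta(w),J(w),Z(w))$. It also applies to $(\mu^{*\diamond},J_b,Z_b)$, because $\nu^*$ is dominant and $\mu^{*\diamond}-\nu^*$ is positive on some simple root in each component of $J_b$.

We write $U_Q$ for the unipotent radical of a parabolic $Q$. We will use two standard facts. The group $(Q\cap Q')U_Q$ is a parabolic with unipotent radical $(Q\cap U_{Q'})U_Q$. In particular, if $U_Q\subseteq Q'$, then $Q$ and $Q'$ contain a common Borel subgroup. For results related to the next lemma, see \cite{Tim}.

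\begin{lemma}\label{lem:finite}
Let $\Gamma\subseteq\bar G(\Fp)$ be a subgroup, and let $Q$ be minimal among the $\Fp$-parabolics with $U_Q(\Fp)\subseteq\Gamma$. There is a parabolic $R\supseteq Q$ such that $\Gamma\subseteq R(\Fp)$ and $\Gamma$ contains all $R(\Fp)$-conjugates of $U_Q(\Fp)$.
\end{lemma}

\begin{proof}
Let $Q'$ be a $\Gamma$-conjugate of $Q$. By minimality $(Q\cap Q')U_Q=Q$, so $Q$ and $Q'$ have a common Levi factor. Hence $Q(\Fp)$ normalizes the group generated by $U_Q(\Fp)$ and $U_{Q'}(\Fp)$. It therefore normalizes the group $\Gamma_0\subseteq\Gamma$ generated by all the $U_{Q'}(\Fp)$. So the normalizer of $\Gamma_0$ has the form $R(\Fp)$, and it contains $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:plus}
Let $G$ be simply connected and $K$ very special. The closed subgroup $K^+$ generated by all $U_a(\Qp)\cap K$ contains the kernel of $K\to\bar G(\Fp)$. We have $K/K^+\cong(\mathbb Z/2)^e$. Here $e=0$ if $p=2$, and otherwise $e$ is the number of ramified odd unitary factors with orthogonal reductive quotient.
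\end{lemma}

\begin{proof}
The torus $T$ is the product of the tori of the rank one groups attached to the simple roots. For the first claim it thus suffices to treat $\operatorname{SL}_2$ and $\operatorname{SU}_3$ over a $p$-adic field, and to show that $K^+$ contains the principal units of the diagonal torus.

Take upper and lower unipotent elements $u,u'\in K$, one of which has trivial image in $\bar G$. By the big cell decomposition, $K^+$ contains the diagonal element whose first entry is $\tau=(uu')_{11}$. For $\operatorname{SL}_2$ we have $\tau=1+cc'$, where $c,c'$ are the off-diagonal entries. This gives all principal units. For $\operatorname{SU}_3$, in the usual coordinates $(c,d)$ with $d+\bar d+c\bar c=0$, we have
\[\tau=1-\bar cc'+dd'.\]

In the unramified case, take $c$ a unit, $c'$ of valuation $j\ge1$, and $d'$ of valuation $2j$. In the ramified case, the conditions for lying in $K$ are $\operatorname{val}(d)\ge r$ and $\operatorname{val}(d')\ge-r$ for an integer $r$, and $d'$ can have any integer valuation. Take $c=0$, take $d$ of trace zero and valuation $r$ or $r+1$, and take $\operatorname{val}(d')=j-\operatorname{val}(d)$. In both cases $\tau$ attains every nontrivial class in the $j$-th graded piece of the principal units.

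Finally, by the tables in \cite{Tits}, each simple factor of $G$ has simply connected reductive quotient, except for the odd orthogonal groups in the statement. The root groups generate the rational points of a simply connected group over a finite field. For $\operatorname{SO}_{2n+1}$ they generate a subgroup of index $\gcd(2,p-1)$.
\end{proof}

\section{Geometric background}\label{sec:geometry}

\subsection{The specialization map}
We use the following facts from \cite{Gle1,Gle2,GL}; see also \cite[\S3.4]{GLX}. The map $\spe\colon|\Sht_K|\to|X^K|$ is continuous, spectral, specializing and functorial in $K$. Rank one points are dense in $\Sht_K$ for the constructible topology. Each tube $\cT_x$ is connected, open and stable under specialization. Its rank one points are those of $\spe^{-1}(x)$. For $K'\subseteq K$ open, the preimage of $\cT_x$ in $\Sht_{K'}$ has $\Gamma_x\backslash K/K'$ as its set of components \cite[Lemma 3.2]{GLX}.

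\begin{lemma}\label{lem:spec}
Let $U\subseteq|\Sht_K|$ be open and stable under specialization, and let $\eta\in\spe(U)$. Then $U$ meets $\cT_x$ for every closed point $x$ in the closure of $\eta$.
\end{lemma}

\begin{proof}
The set $U\cap\spe^{-1}(x)$ is nonempty because $\spe$ is specializing. It is open for the constructible topology, so it contains a rank one point.
\end{proof}

\subsection{Lifts}
Let $C$ be a complete algebraically closed extension of $\mathbb C_p^\flat$. Put $\varpi=p^\flat$ and $\xi=p-[\varpi]$. Let $g$ represent $x$, and let $(R,R^+)$ be affinoid perfectoid over $C$. A \emph{lift} of $g$ is an element
\[A\in\cG(W(R^+)[1/\xi])\]
that is bounded by $\mu$ along $\xi$ and congruent to $g$ modulo $[\epsilon]$ for some pseudo-uniformizer $\epsilon$.

A lift defines an $(R,R^+)$-point of $\cT_x$, and v-locally every point arises in this way. This is the construction of the local model correspondence in \cite[Theorem 3]{Gle2}; see also \cite{PR}. We normalize the sign of $\mu$ as in \cite{GLX}. More generally, the shtuka at any point of $\Sht_K$ is v-locally given by an element of $\cG(W(R^+)[1/\xi])$ \cite{Gle2}. By \cite[Theorem 6.16]{AGLR}, such an element, when bounded by $\mu$, reduces into the admissible locus.

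The points of $\cT_{x,\infty}$ over a lift $A$ are the solutions of
\begin{equation}\label{eq:lang}
h=A\varphi(h),\qquad h\in\cG(W(R)).
\end{equation}
This makes sense because $\xi$ is a unit in $W(R)$. We write $\bar A\in\bar G(R)$ for the image of $A$. The parahoric model attached to $\bar P'\subseteq\bar G$ is a dilatation of $\cG$, so $A$ is a point of that model if and only if $\bar A\in\bar P'(R)$.

\subsection{Lifts near the boundary of a tube}
In this subsection $k$ may be any algebraically closed field of characteristic $p$, and $C$ is the tilt of a completed algebraic closure of $W(k)[1/p]$.

Let $t_v$ be maximal in $\Adm$. It is the image of a conjugate $\mu'\in X_*(T)$ of $\mu$ that is dominant for a Borel subgroup over $\bQp$. Let $E'/W(k)[1/p]$ be a finite Galois extension that splits $T$, and let $\pi$ be a uniformizer of $E'$. Put
\[
\dot t_v=\operatorname{Nm}\mu'(\pi),\qquad A_v=\operatorname{Nm}\mu'(\pi-[\pi^\flat]).
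\]
Then $A_v$ is a $W(\cO_C)[1/\xi]$-point of the connected N\'eron model of $T$. It has type $\mu'$ along $\xi$ and is congruent to $\dot t_v$ modulo $[\pi^\flat]$. For $\chi\in X^*(S)$ it satisfies
\begin{equation}\label{eq:size}
|\chi(\bar A_v)|=|\varpi|^{-\pr\chi v}.
\end{equation}

Let $\kappa$ be an algebraic closure of $k(z)$, with a valuation ring $\cO_\kappa$ extending the $z$-adic one. Every pseudo-uniformizer of $C$ is the image of $z$ under some $k$-embedding $\iota\colon\kappa\to C$ with $\iota(\cO_\kappa)\subseteq\cO_C$. We say that $\iota$ is \emph{near the boundary} if $|\iota(z)|$ is sufficiently close to $1$. For fixed $y\in\kappa^\times$, we have $|\iota(y)|\to1$ as $|\iota(z)|\to1$.

\begin{proposition}\label{prop:lifts}
Let $g\in\breve Iw\breve I$ with $w\in\Adm$, and let $v\in\Lambda(w)$. There is an element $g'\in\cI(W(\kappa))\,\dot t_v\,\cI(W(\kappa))$ with the following property. Write $g'=c_1\dot t_vc_2$ in any way, and fix $n\ge1$. For $\iota$ near the boundary, $g$ has a lift $A\in\cI(W(\cO_C)[1/\xi])$ of type exactly $\mu$ such that
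\[
A=\iota(c_1)A_v\iota(c_2)\quad\text{in }\cI(W_n(C)).
\]
\end{proposition}

\begin{proof}
Take a reduced expression $t_v=s_1\cdots s_l\tau$. Since $w\le t_v$, we can write $g=p_0p_1\cdots p_l\dot\tau$ with $p_0\in\breve I$ and $p_j\in\breve I\cup\breve Is_j\breve I$. Choose $u_j\in\breve Is_j\breve I$ in a root group, and a cocharacter $\chi_j$ of $S$ that contracts it. For each $j\ge1$ with $p_j\in\breve I$, replace $p_j$ by $p_j\chi_j([z])u_j\chi_j([z])^{-1}$. The resulting element $g'$ lies in the required double coset. It is a polynomial in $[z]$ over $W(k)[1/p]$ with constant term $g$.

Let $\mathcal R=W(\cO_\kappa)[1/[z]]$. Then $\mathcal R/p^N=W_N(\kappa)$, so $\mathcal R[1/p]\cap W(\kappa)=\mathcal R$. Write $c_1$ as a product of elements of two opposite unipotent subgroups and an element of the torus. The torus factor can be moved into $c_2$. The two unipotent group schemes are affine spaces, so there is $c_1'\in\cI(\mathcal R)$ congruent to $c_1$ modulo $p^N$. For large $N$, the element
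\[
c_2'=\dot t_v^{-1}c_1'^{-1}g'=(\dot t_v^{-1}c_1'^{-1}c_1\dot t_v)\,c_2
\]
lies in $G(\mathcal R[1/p])\cap\cI(W(\kappa))=\cI(\mathcal R)$ and is congruent to $c_2$ modulo $p^n$.

Put $A=\iota(c_1')A_v\iota(c_2')$. It has type $\mu$, because $\iota(c_i')\in G(B^+_{\mathrm{dR}})$. Embed $\cI$ as a closed subgroup of some $\operatorname{SL}_d$. For large $m$, the matrix $p^mg'$ has entries in $W(k)[\,[z]\,]$, the subring generated by $[z]$. We also have $\xi^mA_v=p^m\dot t_v+[\pi^\flat]M$ for a matrix $M$ over $W(\cO_C)$. Hence
\[
\xi^mA=p^m\iota(g')+[\pi^\flat]\,\iota(c_1')M\iota(c_2').
\]
The last term is $[\pi^\flat\iota(z)^{-e}]$ times a matrix over $W(\cO_C)$, with $e$ independent of $\iota$. Near the boundary, $\pi^\flat\iota(z)^{-e}$ is a pseudo-uniformizer. So $A$ is a lift of $g$.
\end{proof}

In particular every point of $X^K$, closed or not, is the specialization of a rank one point of type exactly $\mu$.

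\section{Lang torsors on polydiscs}\label{sec:lang}

Let $\bG$ be a smooth connected affine group over $\Fp$. Let $D\subseteq\bG_C^{\mathrm{an}}$ be the residue class of the identity, which is an open unit polydisc. For $A\in\bG(C)$ consider
\[
\widetilde D(A)=\{h'\in\bG^{\mathrm{an}}_C\mid h'\varphi(h')^{-1}A^{-1}\in D\},
\]
where $\varphi$ is the Frobenius endomorphism of $\bG$. This is a $\bG(\Fp)$-torsor over $D$. If $h=A\varphi(h)$, we let $\Gamma(A,h)\subseteq\bG(\Fp)$ be the stabilizer of the component of $h$. This construction is functorial in $\bG$, and it is unchanged by perfection.

We use it for $\bar G$ and for the Greenberg transform $\cG_n$, whose points over a perfect ring $R$ are $\cG(W_n(R))$.

\begin{lemma}\label{lem:compare}
Let $(A,h)$ be a $C$-point of $\cT_{x,\infty}$ as in \eqref{eq:lang}, and let $\Gamma_x$ be the stabilizer of its component. For $\bG=\cG_n$ or $\bG=\bar G$, the image of $\Gamma_x$ in $\bG(\Fp)$ contains $\Gamma(A,h)$.
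\end{lemma}

\begin{proof}
Choose coordinates $T_j$ on the formal completion of $\cG$ along the identity section. The perfection of the polydisc $D$ for $\cG_n$ has coordinates $t_{ij}$ with $T_j=\sum_{i<n}p^i[t_{ij}]$. The same formula defines $u\in\cG(W(\cO^+))$, locally congruent to $1$ modulo some $[\epsilon]$. So $uA$ is a family of lifts of $g$. It gives a map from the perfection of $D$ to $\cT_x$, along which the level $p^n$ cover pulls back to $\widetilde D(A)$. For $\bar G$, use a section of the smooth map $\cG_1\to\bar G$ on the formal completions at the identity.
\end{proof}

\begin{lemma}\label{lem:unip}
Let $\mathbf N\subseteq\bG$ be a smooth connected subgroup, and let $\mathbf N^\circ\subseteq\mathbf N_C^{\mathrm{an}}$ be the affinoid of integral points. If $h\mathbf N^\circ h^{-1}\subseteq D$, then $\mathbf N(\Fp)\subseteq\Gamma(A,h)$.
\end{lemma}

\begin{proof}
For $u\in\mathbf N^\circ$ we have $(hu)\varphi(hu)^{-1}A^{-1}=h\,u\varphi(u)^{-1}h^{-1}\in D$. So the connected set $h\mathbf N^\circ$ lies in $\widetilde D(A)$.
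\end{proof}

For a representation $V$ over $\Fp$, we give $V\otimes C$ the norm with unit ball $V\otimes\cO_C$.

\begin{proposition}\label{prop:diff}
Let $V$ be a representation of $\bG$ on which $\operatorname{Lie}\bG$ acts absolutely irreducibly. Suppose that $A$ has operator norm $1$ on $V\otimes C$, and that $\Gamma(A,h)$ preserves the line spanned by a nonzero $e\in V$. Then $\|he\|\le1$.
\end{proposition}

\begin{proof}
A polydisc has no nontrivial $\mu_{p-1}$-torsor, so $\Gamma(A,h)$ fixes $e$. The map $h'\mapsto h'e$ on the component of $h$ therefore descends to a nonzero analytic map $F\colon D\to V\otimes C$. It satisfies $F(1)=he$ and
\[
F(u)=uA\,\varphi(F(u)).
\]
Let $\partial_X$ be the right invariant vector field attached to $X\in\operatorname{Lie}\bG$. The coordinates of $\varphi(F)$ are $p$-th powers, so $\partial_XF=XF$.

Let $\|\cdot\|_r$ be the supremum norm on the closed polydisc of radius $r<1$. The field $\partial_X$ has integral coefficients, so it increases $\|\cdot\|_r$ by a factor of at most $r^{-1}$. Put $A'=\varphi^{-1}(A)$. By Burnside's theorem there is an $N$ such that the products of at most $N$ elements of $\operatorname{Lie}\bG$ span $\operatorname{End}(V)$. Hence $\|A'EF\|_r\le r^{-N}\|A'F\|_r$ for every elementary matrix $E$. Taking the maximum over $E$ and using $\|A'\|=1$, we get
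\[
\|F\|_r\le r^{-N}\|A'F\|_r.
\]

On the other hand, $u$ acts isometrically, so the functional equation gives $\|F\|_r=\|A'F\|_r^p$. Therefore $\|F\|_r^{p-1}\le r^{-Np}$. Since $\|he\|\le\|F\|_r$, the claim follows as $r\to1$.
\end{proof}

Let $\fg=\operatorname{Lie}\cG\cap\operatorname{Lie}\Gder$. Call $A\in\cG(W(C))$ \emph{$m$-rigid} if the equation $y=A\varphi(y)$ has no solution $y\in\fg^\vee\otimes W_m(\cO_C)$ that is nonzero modulo $p$. The solutions over $W_m(C)$ are the vectors $h\ell$ with $\ell\in\fg^\vee/p^m$. An $m$-rigid element is also $(m+1)$-rigid.

\begin{lemma}\label{lem:AS}
If $A$ is $m$-rigid, then $\Gamma(A,h)\subseteq\cG(\mathbb Z/p^{2m})$ contains $1+p^{2m-1}\fg$.
\end{lemma}

\begin{proof}
Suppose not. Then some primitive $\ell\in\fg^\vee/p^m$ kills every $Y\in\fg/p^m$ with $1+p^mY\in\Gamma(A,h)$.

Fix $X\in\fg$, and restrict the torsor to the perfectoid disc $1+p^m[t]X$, where $|t|<1$. Its points $h(1+p^mY)$ are given by $Y-\varphi(Y)=[t]\operatorname{Ad}(h^{-1})X$. Pairing with $\ell$, we see that the $\mathbb Z/p^m$-cover
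\[
y-\varphi(y)=c\,[t],\qquad c=\pr{h\ell}X=\sum_{i<m}p^i[c_i],
\]
is split.

Suppose that some $|c_i|>1$, and take the smallest such $i$. For $j<i$, the cover attached to $[c_jt]$ is split by $\sum_{n\ge0}\varphi^n[c_jt]$. So the cover $y-y^p=c_it$ is split too. But this cover is the disc $|y|^p<|c_i|$, which is connected. Hence $c$ is integral for all $X$. So $h\ell$ is integral, contrary to $m$-rigidity.
\end{proof}

\section{Proof of main theorems}\label{sec:proofs}

Let $x\in X^K(k)$ be represented by $g=c\dot w$, where $c\in\breve K_1$ and $w$ is the EKOR type. Write $\Gamma=\Gamma_x$, and let $\bar\Gamma$ be its image in $\bar G(\Fp)$.

\subsection{Argument for Theorem \ref{thm:fibers}}
Put $J=J(w)$ and $Z=Z(w)$. By Lemma \ref{lem:JZ}, these sets are orthogonal.

The element $g$ also represents a point $x'\in X^I(k)$. We take $\Gamma$ to be the stabilizer of a component of $\cT_{x,\infty}$ that contains a component of $\cT_{x',\infty}$. Then each \emph{Iwahori lift} $A\in\cI(W(\cO_C)[1/\xi])$ of $g$ lies under a point $(A,h)$ of this component with $h\in\cI(W(C))$.

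\begin{lemma}\label{lem:upper}
The group $\bar\Gamma$ has at least $\#(\bar P_{J\cup Z}/\bar P_J)(\Fp)$ fixed points on $(\bar G/\bar P_J)(\Fp)$.
\end{lemma}

\begin{proof}
Let $K_J\subseteq K$ be the parahoric attached to $\bar P_J$, and let $x_J\in X^{K_J}(k)$ be the point represented by $g$. We first show that $\cT_{x_J}\to\cT_x$ is an isomorphism. It is \'etale, so it suffices to prove bijectivity on geometric points.

Let $A$ be a lift of $g$ at level $K$ over some $C$. Let $\mathbb D\subseteq(\bar G/\bar P_J)(C)$ be the residue class of the base point. The points of $\cT_{x_J}$ over $A$ are the fixed points of $\bar A\varphi$ in $\mathbb D$.

We claim that $\bar A\,\mathbb D\subseteq\mathbb D$. Take $u\in\cG(W(\cO_C))$ with trivial reduction. Since $\bar G/\bar B$ is proper, there is $d\in\cG(W(\cO_C))$ such that $d^{-1}Au$ is a point of $\cI$. This element is bounded by $\mu$, so its reduction $d_0^{-1}g$ lies in $\breve I\Adm\breve I$, where $\breve I$ is now taken over the residue field of $C$. Let $y\in W_K$ be such that $d_0^{-1}\in\breve Iy\breve I$. As $\ell(yw)=\ell(y)+\ell(w)$, the element $yw$ is admissible. So is $sw$ for every simple reflection $s\le y$. Hence $d_0$ reduces into $\bar P_J$, which proves the claim.

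An analytic self-map of an open unit polydisc does not increase distances, and $\varphi$ raises them to the $p$-th power. So $\bar A\varphi$ has exactly one fixed point in $\mathbb D$. Thus $x_J$ gives a section of the level $K_J$ cover of $\cT_x$, that is, a fixed point of $\bar\Gamma$.

Now let $M\supseteq T$ be the Levi subgroup over $\bQp$ whose roots lie in the span of the $\alpha_s$, for $s$ in the orbits of $Z$. By Lemma \ref{lem:JZ}(3), $\dot w$ normalizes the parahoric $\breve K\cap M(\bQp)$ of $M$, and it fixes the simple roots of its reductive quotient. If $l$ is an element of this parahoric fixed by $\operatorname{Ad}(\dot w)\varphi$, then $l^{-1}g\varphi(l)\in\breve K_1\dot w$. So the preceding argument applies to $l^{-1}g\varphi(l)$. By Lang's theorem, these $l$ give $\#(\bar P_{J\cup Z}/\bar P_J)(\Fp)$ distinct points of $X^{K_J}$ over $x$. Their tubes are disjoint, so the resulting sections are distinct.
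\end{proof}

\begin{lemma}\label{lem:noparabolic}
If $\bar\Gamma$ lies in an $\Fp$-parabolic of type $\Delta\setminus\{o\}$, then $o\notin J$.
\end{lemma}

\begin{proof}
Let $\omega$ be the sum of the fundamental weights of $\bar G$ indexed by $o$. Let $V$ be the irreducible representation with highest weight $\omega$ of the simply connected cover of $\bar G^{\mathrm{der}}$. It is defined over $\Fp$. Since $\omega$ is restricted, the Lie algebra acts absolutely irreducibly, by Curtis' theorem \cite[II.3.15]{Jan}. We will apply Proposition \ref{prop:diff} to
\[\bG=\bar G\times_{\operatorname{PGL}(V)}\operatorname{GL}(V).\]

By hypothesis, $\bar\Gamma$ preserves a conjugate $\Fp e$ of the highest weight line. By the Bruhat decomposition there is a $\varphi$-invariant $\chi\in W_K\omega$ such that $e$ is a nonzero vector of weight $\chi$ plus vectors of higher weights.

Let $(A,h)$ be a point over an Iwahori lift, as above. Lift $\bar A$ to $A_1\in\bG(C)$ of norm $1$, and lift $\bar h$ to a solution of $h_1=A_1\varphi(h_1)$. Both lie in the preimage of $\bar B$. Hence the $\chi$-coordinate $y$ of $h_1e$ is nonzero and satisfies $y=\chi(A_1)y^p$. By Lemma \ref{lem:compare} and Proposition \ref{prop:diff} we have $|y|\le1$, so $|\chi(A_1)|\ge1$. As $A_1$ has norm $1$, we conclude that
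\[
|(\chi'-\chi)(\bar A)|\le1\quad\text{for all }\chi'\in W_K\omega .
\]
Apply this to the lifts of Proposition \ref{prop:lifts}, and let $|\iota(z)|\to1$. By \eqref{eq:size} we obtain
\begin{equation}\label{eq:cone}
\pr{\chi'-\chi}{v}\le0\quad\text{for all }\chi'\in W_K\omega\text{ and all }v\in\Lambda(w).
\end{equation}

Suppose that $\pr\chi{\alpha_s^\vee}<0$ for some $s\in\mathbb S_K$. Taking $\chi'=s\chi$ shows that $\alpha_s\le0$ on $\Lambda(w)$. By Lemma \ref{lem:JZ}(1), $\alpha_s$ then vanishes on $\Lambda(w)$, so \eqref{eq:cone} also holds with $s\chi$ in place of $\chi$. By induction it holds with $\chi=\omega$. Thus $\alpha_s\ge0$ on $\Lambda(w)$ for all $s\in o$, and Lemma \ref{lem:JZ}(2) gives $o\notin J$.
\end{proof}

\begin{lemma}\label{lem:radical}
The group $\bar\Gamma$ contains $\bar U_a(\Fp)$ whenever $\pr a{\theta(w)}>0$.
\end{lemma}

\begin{proof}
Let $v\in\Lambda(w)$ be $K$-dominant. Let $\mathbf N$ be the normal subgroup of $\bar B$ given by the roots that are positive on $v^\diamond$. It suffices to show that $\mathbf N(\Fp)\subseteq\bar\Gamma$.

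Choose a finite-dimensional $\bar B$-stable subspace $E$ of the augmentation ideal of $\Fp[\mathbf N]$ that generates this algebra. The weights $\chi$ of $E^\vee$ satisfy $\pr\chi v\ge0$ and $\pr\chi{v^\diamond}>0$. By \eqref{eq:size}, $\bar A_v^{-1}$ acts on $E^\vee$ as $\Pi$ plus an operator of norm $<1$, where $\Pi$ is the projector onto the weights orthogonal to $v$.

Take $c_1,c_2$ as in Proposition \ref{prop:lifts}. The operator $\Pi_1=\bar c_2^{-1}\Pi\bar c_1^{-1}$ preserves the filtration of $E^\vee$ by the height of the weights. On the graded pieces it is the product of $\Pi$ and a torus element. No weight is orthogonal to all the $\varphi^i(v)$. Hence $\varphi^{j-1}(\Pi_1)\cdots\varphi(\Pi_1)\Pi_1=0$ for large $j$.

So for a lift $A$ near the boundary, $\varphi^{j-1}(\bar A^{-1})\cdots\varphi(\bar A^{-1})\bar A^{-1}$ has norm $<1$ on $E^\vee$. This product equals $\varphi^j(\bar h)\bar h^{-1}$. Hence $\|\bar h\|^{p^j}<\|\bar h\|$, and so $\|\bar h\|<1$ on $E^\vee$. This means that $\bar h\mathbf N^\circ\bar h^{-1}\subseteq D$. Lemmas \ref{lem:unip} and \ref{lem:compare} finish the proof.
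\end{proof}

\begin{proposition}\label{prop:depthzero}
After conjugation, we have
\[
\bar H_w\subseteq\bar\Gamma\subseteq\bigcap_{\gamma\in\bar P_{J\cup Z}(\Fp)}\gamma\bar P_J(\Fp)\gamma^{-1}.
\]
Consequently $\bar\Gamma$ and $\bar H_w$ have the same orbits on $(\bar G/\bar B)(\Fp)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:radical}, we may apply Lemma \ref{lem:finite} with $Q$ contained in the parabolic defined by $\theta(w)$. After conjugating by an element of that parabolic, we may assume that $Q$, and hence $R$, is standard. Lemma \ref{lem:noparabolic} gives $R\supseteq\bar P_J$, and Lemma \ref{lem:roots} then gives $\bar H_w\subseteq\bar\Gamma$.

In particular, $\bar\Gamma$ contains the rational points of the unipotent radical of $\bar P=\bar P_{J\cup Z}$. So its fixed points on $(\bar G/\bar P_J)(\Fp)$ lie in $(\bar P/\bar P_J)(\Fp)$. By Lemma \ref{lem:upper} it fixes all of these. This is the second inclusion.

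If $B_1$ is any $\Fp$-Borel subgroup, then $\bar H_w\cdot(B_1\cap\bar P)(\Fp)$ is a $\bar P(\Fp)$-conjugate of $\bar P_J(\Fp)$. So it contains $\bar\Gamma$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibers}]
Let $\cT'\subseteq\Sht_{K'}$ be the preimage of $\cT_x$. By Proposition \ref{prop:depthzero}, $\pi_0(\cT')$ is the double coset space in the statement. It remains to compare it with $\pi_0(Y)$.

The components of $\cT'$ are open and stable under specialization. The continuous map $\spe\colon|\cT'|\to|Y|$ is surjective by Proposition \ref{prop:lifts}. Sort the closed points of $Y$ into classes according to the component of $\cT'$ that contains their tube. By Lemma \ref{lem:spec}, each class is nonempty, and the closed points of an irreducible component of $Y$ lie in a single class. By continuity, each class lies in a single connected component of $Y$. Hence $\pi_0(\cT')=\pi_0(Y)$.
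\end{proof}

\subsection{The Hodge--Newton bound}
The next lemma is a form of the Hodge--Newton filtration in families; compare \cite{Han,GI}.

\begin{lemma}\label{lem:HN}
If $(b,\mu)$ is not HN-irreducible, then $\Gamma$ is not open in $\Gder(\Qp)$. If $K$ is very special, then $\Gamma\subseteq K_H$ up to conjugacy.
\end{lemma}

\begin{proof}
Let $\psi$ be a Galois invariant dominant element of the root lattice with $\pr\psi{\mu^*}=\pr\psi{\nu^*}=d$. Let $V$ be the irreducible representation with highest weight $\psi$, which is defined over $\Qp$.

On the Fargues--Fontaine curve, $\cE_b(V)$ has maximal slope $d$. We choose a subbundle $\cO(d)$ of it. Over $\Sht_\infty$, boundedness by $\mu$ gives $\cE_b(V)(-d\infty)\subseteq V\otimes\cO$. Fixing an isomorphism $\cO(d)(-d\infty)\cong\cO$, we get a continuous $G(\Qp)$-equivariant map
\[|\Sht_\infty|\to V\setminus\{0\}.\]
So the stabilizer of a component fixes a nonzero vector. If $(b,\mu)$ is not HN-irreducible, we can take $\psi\ne0$. This proves the first claim.

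Now let $K$ be very special, and let $P=MN$ be the standard parabolic of type $J_b\cup Z_b$. It normalizes $H$, and $G(\Qp)=KP(\Qp)$. So it suffices to show that the stabilizer of each component of $\Sht_\infty$ is conjugate to a subgroup of $\operatorname{Im}H(\Qp)$. By \cite[Proposition 6.6(1)]{GLX} we may pass to a z-extension and assume that $\Gder=\Gsc$. Then $H=LN$, where $L$ is the semisimple normal subgroup of $M$ attached to $J_b$.

A simple root outside $J_b$ that vanishes on $\nu^*$ lies in $Z_b$. So $M$ contains the centralizer of $\nu^*$, and we may take $b\in M(\bQp)$ with Newton point $-\nu^*$. Choose $\psi$ so that $P$ is the stabilizer of the highest weight line, and take for $\cO(d)$ the subbundle given by this line.

On a component of $\Sht_\infty$, the map above is constant, and its value lies in the cone over $G/P$. After translating the component, we may assume that this value is a highest weight vector. Over the component, the universal modification then comes from a modification of $P$-bundles. The type of the induced modification of $M$-bundles is bounded by $\mu$ and has extremal $\psi$-degree. Since $\mu^*$ is orthogonal to $Z_b$, the image of this type in $M/L$ is a fixed central cocharacter. The modifications of $M/L$-bundles of this central type form a totally disconnected space on which $(M/L)(\Qp)$ acts freely. So the stabilizer lies in the kernel $H(\Qp)$ of $P(\Qp)\to(M/L)(\Qp)$.
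\end{proof}

\subsection{Argument for very special level}
Let $K$ be very special, with vertex $\mathbf o$. The set $\Lambda(w)$ has a unique dominant element $v_0$, namely the image of $\mu^*$. Thus $\theta(w)=\mu^{*\diamond}$.

\begin{lemma}\label{lem:Jb}
We have $J_b\subseteq J(w)$.
\end{lemma}

\begin{proof}
Let $o\notin J(w)$, and let $\omega$ be the sum of the corresponding fundamental weights. Let $MN^\pm$ be the opposite parabolics that $\omega$ defines. By Lemma \ref{lem:JZ}, $\omega$ takes the constant value $d=\pr\omega{v_0}$ on $\Lambda(w)$. By Proposition \ref{prop:convex}, $\pr\omega{w(q)-q}=d$ for all $q\in\mathbf a$. Hence $\dot w\in M(\bQp)$, and the dominant vector $w(\mathbf o)-\mathbf o$ pairs with $\omega$ to $d$.

Write $\breve K_1=N_1^-M_1N_1^+$. By dominance, conjugation by any $\varphi^i(\dot w)$ maps $N_1^-$ into itself, and its inverse maps $N_1^+$ into itself. It follows that
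\[
g\varphi(g)\cdots\varphi^{j-1}(g)\in\breve K_1\,\dot wM_1\varphi(\dot w)M_1\cdots\varphi^{j-1}(\dot w)\,\breve K_1 .
\]
By the Cartan decomposition of $M$, this product lies in $\breve Kt_{\lambda_j}\breve K$ for a dominant $\lambda_j$ with $\pr\omega{\lambda_j}\ge jd$. Since $\lambda_j/j\to\nu^*$, we get $\pr\omega{\nu^*}\ge d$. So $o\notin J_b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:special}]
Lemma \ref{lem:Jb} and Theorem \ref{thm:fibers} give $(1)\Rightarrow(3)$, and $(3)\Rightarrow(2)$ is clear. If (2) holds at $x$, then $\bar\Gamma$ is transitive on $(\bar G/\bar B)(\Fp)$. By Lemma \ref{lem:HN} it lies in a conjugate of $\bar P_{J_b}$. Hence $J_b=\Delta$.
\end{proof}

\begin{lemma}\label{lem:inertia}
Let $Q_0\supseteq B$ be the parabolic defined by $\mu^{*\diamond}$. Then $\Gamma$ contains a $K$-conjugate of $U_{Q_0}(\Qp)\cap K$.
\end{lemma}

\begin{proof}
By compactness it suffices to prove this modulo each $p^n$. Let $\cN$ be the closure of $U_{Q_0}$ in $\cG$. A multiple of $\mu^{*\diamond}$ grades the augmentation ideal of $\Zp[\cN]$, and each graded piece $E$ is finite free. The weights $\chi$ of $T$ on $E^\vee$ satisfy $\pr\chi{\mu^*}\ge0$ and $\pr\chi{\mu^{*\diamond}}>0$.

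Form $A_{v_0}$ using $\mu'=-\mu^*$. Choose a $W(C)$-point $h_0$ of the connected N\'eron model of $T$ with $h_0=A_{v_0}\varphi(h_0)$. The matrix of $A_{v_0}^{-1}$ on $E^\vee$ has no pole along $\xi$, so its entries lie in $W(\cO_C)$. By iterating $h_0=\varphi^{-1}(A_{v_0}^{-1}h_0)$ modulo powers of $p$, we see that the same holds for $h_0$.

The columns of the reduction of $h_0$ to $W(k)$ are fixed by $\dot t_{v_0}\varphi$, which has no slope $0$ on $E^\vee$. So this reduction vanishes. Finitely many pieces $E$ generate $\Zp[\cN]$. Hence, for $\bG=\cG_n$, the set $h_0\cN_n^\circ h_0^{-1}$ lies in a closed polydisc of radius $<1$ in $D$.

The element $t_{v_0}$ is $\varphi$-straight, so its Iwahori double coset is a single orbit under $\varphi$-conjugation by the Iwahori \cite[Proposition 4.5]{He14}. In Proposition \ref{prop:lifts} we may therefore take $c_2=\varphi(c_1)^{-1}$. For the resulting lift, $h=\iota(c_1)h_0$ solves \eqref{eq:lang} modulo $p^n$.

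Conjugation by $c_1$ on $\cG_n$ fixes the identity and is given by polynomials over $\kappa$. So for $\iota$ near the boundary we still have $h\cN_n^\circ h^{-1}\subseteq D$. Now apply Lemmas \ref{lem:unip} and \ref{lem:compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}.b)]
For an algebraic subgroup $G'\subseteq G$, write $G'_K=G'(\Qp)\cap K$. Let $P$ be as in the proof of Lemma \ref{lem:HN}. The group $P_K$ normalizes both $K_H$ and $K_H^+$.

By Lemma \ref{lem:HN} we may assume that $\Gamma\subseteq K_H$. By Lemma \ref{lem:inertia}, some conjugate of $Q_0$ contains a $\Qp$-parabolic $Q$ that is minimal subject to $U_{Q,K}\subseteq\Gamma$. Then $U_Q\subseteq P$, so $P$ and $Q$ contain a common Borel subgroup. After conjugating by $P_K$ we have $B\subseteq Q\subseteq Q_0$.

By Proposition \ref{prop:depthzero} and Lemma \ref{lem:Jb}, $\bar\Gamma$ contains a conjugate of the image $\bar K_H^+$ of $K_H^+$. This image is generated by elements of $p$-power order, and it is normal of index prime to $p$ in the image of $K_H$. So the conjugate is $\bar K_H^+$ itself.

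Choose $\gamma\in\Gamma$ whose image in $\bar K_H^+$ represents the longest element $w_1$ of $W_{J_b}$. Then $\gamma\in B_K\dot w_1B_K$. After conjugating by $B_K$, we may assume that $\gamma\in\dot w_1B_K$.

Now $Q'=\gamma Q\gamma^{-1}=\dot w_1Q\dot w_1^{-1}$ contains $T$, and $U_{Q',K}\subseteq\Gamma$. By minimality $(Q\cap Q')U_Q=Q$, so $Q$ and $Q'$ have the same Levi factor containing $T$. The subgroup of $\Gamma$ generated by $U_{Q,K}$ and $U_{Q',K}$ is therefore normalized by $Q_K$ and by $Q'_K$. Together these two groups contain $U_{a,K}$ for all $a\in\Phi_{J_b}$, so they generate representatives of $W_{J_b}$. By Lemma \ref{lem:roots}, $\Gamma$ contains $U_{a,K}$ for all $a\in\Phi(J_b,Z_b)$. Hence $K_H^+\subseteq\Gamma$.

The assertion about $K_H/K_H^+$ follows from Lemma \ref{lem:plus}, applied to the simply connected Levi factor of $H$.
\end{proof}

\subsection{Argument for Theorem \ref{thm:infinite}.a)}
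The implication $(3)\Rightarrow(2)$ is clear, and $(2)\Rightarrow(1)$ is Lemma \ref{lem:HN}. Assume (1), and choose $b$ to be decent.

Let $U_m\subseteq|\Sht_K|$ be the set of points whose rank one generalization is $m$-rigid. It is stable under specialization and under $J_b(\Qp)$, where $J_b(\Qp)$ here denotes the $\varphi$-centralizer of $b$. It is also open. Indeed, $A$ and $h$ exist v-locally, and $U_m$ is then built by finite unions and intersections from sets of the form $\bigcup_j\{|f^j\varpi|\ge1\}$, with $f$ a Witt coordinate of some $h\ell$.

\begin{lemma}\label{lem:generic}
Every point $\eta\in X^K$ lies in $\spe(U_m)$ for some $m$.
\end{lemma}

\begin{proof}
Let $k_1$ be an algebraic closure of the residue field of $\eta$. Put $L_1=W(k_1)[1/p]$, and work over a completed algebraic closure of $L_1$. By Proposition \ref{prop:lifts}, the tube of the $k_1$-point $\eta$ contains a point of type exactly $\mu$. Its image under the \'etale period map is therefore an open set meeting the orbit $G(B^+_{\mathrm{dR}})\cdot\xi^\mu$.

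The algebraic closure of $L_1$ is dense in $B^+_{\mathrm{dR}}$ by \cite{Col}. Using coordinates on a translate of the big cell of $G$, we see that this open set contains a point $\gamma\xi^\mu$ with $\gamma\in G(L_2)$, for some finite extension $L_2/L_1$. Since $L_1$ has infinite transcendence degree over $\Qp$, we can perturb $\gamma$ so that the associated filtration lies over the generic point of the flag variety. Let $(A,h)$ be a point above $\gamma\xi^\mu$ with $A$ in the tube. After enlarging $L_2$, it carries a crystalline representation of the Galois group of $L_2$.

By \cite[Theorem 1.19]{GLX}, for decent $b$ and a generic filtration, HN-irreducibility implies that the Mumford--Tate group contains $\Gder$. So every Galois stable subspace of $\fg^\vee[1/p]$ is $G$-stable. That theorem is stated for the residue field $\bar{\mathbb F}_p$, but this consequence holds for $k_1$ as well. Indeed, since $b$ is decent, all sub-isocrystals are defined over a finite unramified extension of $\Qp$. Their weak admissibility therefore depends only on the generic point of the flag variety.

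The module $W_1=\{\ell\in\fg^\vee\mid h\ell\in\fg^\vee\otimes W(\cO_C)\}$ is saturated and Galois stable, hence $\cG$-stable. The element $h$ acts on it by an integral matrix of determinant $1$. So the same is true of $A=h\varphi(h)^{-1}$, and $\mu$ acts trivially on $W_1$. By HN-irreducibility, $\mu$ is nontrivial in each $\Qp$-simple factor of $G^{\mathrm{ad}}$. Thus $W_1=0$. Since the primitive vectors of $\fg^\vee$ form a compact set, $A$ is $m$-rigid for some $m$.
\end{proof}

By \cite[Theorem 1.2]{HV}, the $\varphi$-centralizer of $b$ has finitely many orbits on the irreducible components of $X^K$. So for all large $m$, the set $\spe(U_m)$ contains every generic point of $X^K$. By Lemma \ref{lem:spec}, $U_m$ then meets every tube $\cT_x$.

By Lemmas \ref{lem:AS} and \ref{lem:compare}, the image of every $\Gamma_x$ modulo $p^{2m}$ contains $1+p^{2m-1}\fg$. For large $m$, the congruence subgroup of level $p^{2m-1}$ in $K\cap\Gder(\Qp)$ is $\exp(p^{2m-1}\fg)$, and its Frattini subgroup is $\exp(p^{2m}\fg)$. Hence every $\Gamma_x$ contains $\exp(p^{2m-1}\fg)$. This subgroup is normal in $K$, so (3) holds.\qed

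\subsection{Argument for Theorem \ref{thm:infinite}.c)}
Fix $m\ge pn^2+n$, and put
\[
\mu=((m,0),(1,0)),\qquad g=b=(\operatorname{diag}(1,p^m),\operatorname{diag}(p,1)).
\]
The Newton point is $\frac12(m,1)$ and the average of $\mu$ is $\frac12(m+1,0)$. So the pair is HN-irreducible.

A lift of $g$ is a pair of matrices
\[
A_i=\begin{pmatrix}a_i&b_i\\pc_i&d_i\end{pmatrix},\qquad a_i,b_i,c_i,d_i\in W(R^+),\quad i=0,1,
\]
in which $a_0$, $d_1$, $\xi^{-m}\det A_0$ and $\xi^{-1}\det A_1$ are units. On lines $(1:py)$ with $y\in W_n(R)$, these matrices act by
\[
A_1(y)=\frac{c_1+d_1y}{a_1+pb_1y},\qquad
A_0(y)=\frac{c_0}{a_0}+\frac{\det(A_0)\,y}{a_0(a_0+pb_0y)}.
\]

Modulo $p$, the element $a_1$ is $\varpi$ times a unit. So $A_1(y)$ is a polynomial in $y$ with coefficients in $[\varpi]^{-n}W_n(R^+)$. Also, $A_0(y)-c_0/a_0$ is a polynomial of degree at most $n$ with coefficients in $[\varpi]^{m-n+1}W_n(R^+)$. Therefore
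\[
A_0\varphi A_1\varphi(y)=c_0/a_0+[\varpi]f(\varphi^2y)
\]
for a polynomial $f$ over $W_n(R^+)$. This map is a $[\varpi]$-adic contraction, so it has a unique fixed point in $W_n(R^+)$.

By uniqueness, the resulting Frobenius stable line does not depend on the trivialization, and it descends to $\cT_x$. So $\Gamma_x$ fixes a line $(1:py)$ with $y\in W_n(\mathbb F_{p^2})$. The group $I\cap\Gder(\Qp)$ permutes these $p^{2n}$ lines transitively.\qed

\end{document}
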